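\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Lat}{\mathsf{Lat}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\one}{\boldsymbol{1}}

\begin{document}

\title{On the Unicellularity of Volterra Integral Operators\\ with Non-Smooth Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a Volterra integral operator on $L_p[0,1]$, $1\le p<\infty$, whose kernel is positive on the diagonal. We determine exactly which moduli of continuity $\omega$ of the kernel force $K$ to be unicellular. They are those satisfying the Osgood condition $\int_0^1ds/\omega(s)=\infty$. Under this condition, which is needed only near the diagonal, we describe the lattice $\Lat K$ and the cyclic vectors of $K$, and we compute the growth of the matrix elements $(K^nf,g)$ from the supports of $f$ and $g$. We also show that the lattice of a direct sum $\bigoplus_j\mu_jK_j^m$ of such operators splits if the numbers $\mu_j$ have distinct arguments. For every other modulus of continuity we construct an operator of infinite spectral multiplicity.
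\end{abstract}

\section{Introduction}\label{intro}

A classical theorem, which answers a question of I.\,M.~Gelfand, says that the integration operator $(Jf)(x)=\int_0^xf(t)\,dt$ on $L_p[0,1]$, $1\le p<\infty$, has only the obvious invariant subspaces
\[
E_a:=\{f\in L_p[0,1]:\ f=0\ \text{a.e. on }[0,a]\},\qquad 0\le a\le1
\]
(see \cite{Agmon,Brodskii,Donoghue,GK}). In particular, $J$ is unicellular, that is, its invariant subspaces form a chain. This fact is equivalent to the Titchmarsh convolution theorem \cite{Kalisch2}.

The subspaces $E_a$ are invariant under every Volterra integral operator
\begin{equation}\label{K}
(Kf)(x)=\int_0^xk(x,t)f(t)\,dt .
\end{equation}
Suppose that $k(x,x)>0$ for all $x\in[0,1]$. This paper deals with the following problem: \emph{how much regularity of $k$ is needed to guarantee that}
\begin{equation}\label{lat}
\Lat K=\{E_a:\ 0\le a\le1\}\,?
\end{equation}

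The first answers are due to G.\,K.~Kalisch \cite{Kalisch1} and L.\,A.~Sakhnovich \cite{Sakh}. They proved that $K$ is similar to a multiple of $J$ if $k$ is sufficiently smooth; two continuous derivatives are enough. Similarity was then studied under weaker assumptions by J.\,M.~Freeman \cite{Freeman}, S.\,J.~Osher \cite{Osher}, M.\,M.~Malamud and E.\,R.~Tsekanovskii \cite{MT}, and M.\,M.~Malamud \cite{Mal94}. A.\,P.~Khromov \cite{Khr77} and L.\,B.~Matsnev and A.\,P.~Khromov \cite{MK} investigated the cyclic vectors of Volterra operators directly. Other criteria rely on a special structure of $K$. They concern convolution operators \cite{GN,FR}, dissipative operators with nuclear imaginary part \cite{GK}, and operators connected with selfadjoint differential operators \cite{AB}. To our knowledge, all earlier results that give \eqref{lat} for a general kernel involve derivatives of $k$, and no sharp condition has been found.

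We solve the problem in the scale of all moduli of continuity $\omega$. We prove (Theorem \ref{criterion}) that \eqref{lat} holds for every kernel which is positive on the diagonal and has modulus of continuity $O(\omega)$ \emph{if and only if}
\begin{equation}\label{osgood}
\int_0^1\frac{ds}{\omega(s)}=\infty .
\end{equation}
Thus \eqref{lat} is true for all Lipschitz kernels. It is also true for the moduli that equal $s\ln(1/s)$ or $s\ln(1/s)\ln\ln(1/s)$ near zero, and these admit nowhere differentiable kernels. It fails for $s\ln^{1+\varepsilon}(1/s)$ and in every H\"older class of exponent less than one. In the positive result, regularity is required only in a neighbourhood of the diagonal. Elsewhere $k$ may be any bounded measurable function.

The sufficiency of \eqref{osgood} follows from a quantitative statement (Theorem \ref{growth}). If $f,g\in L_1[0,1]$ and $a=\inf\supp f<b=\sup\supp g$, then
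\begin{equation}\label{formula}
\limsup_{n\to\infty}\Bigl(n!\,\Bigl|\int_0^1(K^nf)(x)g(x)\,dx\Bigr|\Bigr)^{1/n}=\int_a^bk(s,s)\,ds .
\end{equation}
For $K=J$ this is a form of the Titchmarsh theorem. Formula \eqref{formula} also implies that the lattice of $\bigoplus_j\mu_jK_j^m$ splits when the $\mu_j$ have distinct arguments (Theorem \ref{sums}). For $K_j=J$ this splitting was proved by B.\,P.~Osilenker and V.\,S.~Shulman \cite{OS} ($m=1$, $p=2$) and by M.\,M.~Malamud \cite{Mal98} (all positive powers of $J$, $1<p<\infty$).

Property \eqref{lat} implies that the equation $Kf=0$ has only the trivial solution. Uniqueness for this equation with non-differentiable kernels has been studied in terms of the modulus of continuity, and examples of non-uniqueness are known; see \cite{Bukh,KC}. We claim no priority for the statements that concern injectivity alone. The main point of the paper is the passage from injectivity to the whole lattice.

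Our proof uses neither similarity nor the Titchmarsh theorem. Its basic tools are exponentially weighted norms, a rank-one perturbation of $K$ (compare \cite{Khr06}) and the Phragm\'en--Lindel\"of principle. They are combined as follows. Suppose that \eqref{formula} fails, and normalize so that $a=0$ and $b=1$. Then, for each of infinitely many radii $r$, the function $(I-\lambda K)^{-1}f$, or its counterpart for $g$, grows abnormally slowly near an endpoint of $[0,1]$ for $|\lambda|$ almost up to $r$. Each such radius lets us move a smallness estimate along the interval by a distance comparable to $\ln r/(r\omega(1/r))$, at the cost of replacing $r$ by $r^{1/16}$. Condition \eqref{osgood} says that the sum of these distances is infinite. A similar exchange of scale for time is familiar from transport equations with log-Lipschitz coefficients \cite{BC}.

Section \ref{prelim} contains the definitions and three auxiliary lemmas. In Section \ref{unit} we estimate the resolvent of $K$ when $k(x,x)=1$. Formula \eqref{formula} and its consequences are proved in Section \ref{main}. The counterexamples and the resulting criterion are given in Section \ref{sharp}.

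\subsection{Notation and conventions}
\begin{enumerate}
\item $\Omega:=\{(x,t):0\le t\le x\le1\}$, and $s_+:=\max\{s,0\}$ for real $s$.
\item All spaces are complex, $p\in[1,\infty)$, and $\|\cdot\|$ is the norm of $L_1[0,1]$. The function identically equal to $1$ is denoted by $\one$.
\item $(f,g):=\int_0^1fg\,dx$. The transpose of an integral operator $T$ with respect to this bilinear form is denoted by $T'$.
\item $a(f):=\inf\supp f$ and $b(f):=\sup\supp f$, with $a(0):=1$ and $b(0):=0$.
\item $\Lat T$ is the lattice of closed invariant subspaces of $T$. The spectral multiplicity of $T$ is the least dimension of a subspace whose orbit under $T$ spans a dense subspace.
\item For $\sigma>0$ we put $\|h\|_\sigma:=\int_0^1|h(x)|e^{-\sigma x}dx$. The same symbol denotes the corresponding operator norm on $L_1[0,1]$.
\end{enumerate}

\section{Preliminaries}\label{prelim}

\subsection{Moduli of continuity}

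A \emph{modulus of continuity} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(s)>0$ for $s>0$. By concavity, $\omega(s)/s$ is nonincreasing. Hence the function
\[
L(r):=r\,\omega(1/r),\qquad r\ge1,
\]
is nondecreasing. We write $k\in C^\omega(\Omega)$ if, for some constant $C$,
\begin{equation}\label{mod}
|k(x,t)-k(x',t')|\le C\,\omega(|x-x'|+|t-t'|)\qquad\text{on }\Omega .
\end{equation}

\begin{definition}
The class $\mathcal K^\omega$ consists of the bounded measurable functions $k$ on $\Omega$ such that $k(x,x)>0$ for all $x\in[0,1]$ and, for some $\delta>0$ and some $k_1\in C^\omega(\Omega)$, one has $k(x,t)=k_1(x,t)$ whenever $x-t\le\delta$.
\end{definition}

Condition \eqref{osgood} gives no useful bound on $L(r)$ for all $r$, so we shall work only with certain radii. We call $r$ \emph{admissible} if $L(r)\le(\ln r)^2$.

\begin{lemma}\label{scales}
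Let \eqref{osgood} hold and put $r_j:=\exp(16^j)$, $j\ge1$. Then the series $\sum\ln r_j/L(r_j)$, taken over the admissible $r_j$, diverges.
\end{lemma}

\begin{proof}
Since $L$ is nondecreasing,
\[
\int_{1/r_{j+1}}^{1/r_j}\frac{ds}{\omega(s)}=\int_{r_j}^{r_{j+1}}\frac{dr}{rL(r)}\le\frac{15\ln r_j}{L(r_j)} .
\]
So the series taken over all $j$ diverges. If $r_j$ is not admissible, its term is less than $16^{-j}$.
\end{proof}

\subsection{Two lemmas on analytic functions}

Put $\Pi:=\{\zeta\in\mathbb C:\ |\zeta|\le1/2,\ \re\zeta\ge0\}$. The constant $-\infty$ is counted as a subharmonic function.

\begin{lemma}\label{dich}
For every $d\in(0,1/32]$ there are $c>0$ and $\kappa>0$ with the following property. Let $v_1,v_2$ be subharmonic near $\Pi$ and nonpositive on $\Pi$, and let $v_1+v_2\le-4d$ on the circle $|\zeta-1/4|=2d$. Then for at least one $i\in\{1,2\}$
\[
v_i(\zeta)\le-c\re\zeta\qquad\text{for all }\zeta\in\Pi\text{ with }|\zeta|\le\kappa .
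\]
\end{lemma}

\begin{proof}
One of the functions, say $v_i$, has mean value at most $-2d$ over the circle. On the concentric disc $D$ of radius $d$ the normalized Poisson kernel is at least $1/3$. As $v_i\le0$, it follows that $v_i\le-2d/3$ on $D$. The function
\[
G(\zeta):=\ln\left|\frac{(1-\zeta)(\zeta+1/4)}{(1+\zeta)(\zeta-1/4)}\right|
\]
is the Green function of the half-disc with pole $1/4$. It vanishes on $\partial\Pi$. Put $c:=2d/(3\max_{\partial D}G)$. The maximum principle gives $v_i\le-cG$ on $\Pi\setminus D$. Finally, $G$ vanishes on the imaginary axis, and its derivative in the real direction equals $6$ at the origin. Hence $G(\zeta)\ge\re\zeta$ for $\zeta\in\Pi$, $|\zeta|\le\kappa$, if $\kappa\in(0,1/8)$ is small enough.
\end{proof}

We recall two facts about an entire function $H(\lambda)=\sum c_n\lambda^n$ (see \cite[Chapters 2 and 5]{Boas}). Its exponential type equals $\limsup(n!|c_n|)^{1/n}$. Next, let $S$ be a compact convex set, and suppose that for every $\varepsilon>0$
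\[
|H(\lambda)|\le C_\varepsilon\exp\bigl(\max_{\zeta\in S}\re(\lambda\zeta)+\varepsilon|\lambda|\bigr).
\]
Then, by P\'olya's theorem, the Borel transform $\sum n!\,c_n\zeta^{-n-1}$ extends holomorphically to $\mathbb C\setminus S$.

\begin{lemma}\label{borel}
Let $\nu_1,\dots,\nu_N$ be nonzero numbers with distinct arguments modulo $2\pi$. Let $H_1,\dots,H_N$ be entire functions and $\ell_1,\dots,\ell_N\ge0$, and suppose that for every $\varepsilon>0$
\[
|H_j(\lambda)|\le C_\varepsilon\exp\bigl(\ell_j(\re\lambda)_++\varepsilon|\lambda|\bigr).
\]
If $\sum_jH_j(\nu_j\lambda)\equiv0$, then every $H_j$ has exponential type zero.
\end{lemma}

\begin{proof}
The Borel transform $B_j$ of $H_j(\nu_j\lambda)$ is holomorphic outside the segment $S_j:=[0,\ell_j\nu_j]$. The complement of $\bigcup_jS_j$ is connected, so $\sum_jB_j=0$ there. Different segments meet only at the origin. Therefore the identity $B_j=-\sum_{i\ne j}B_i$ extends $B_j$ to $\mathbb C\setminus\{0\}$. Its Laurent series then converges for all $\zeta\ne0$, which is the assertion.
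\end{proof}

\section{The operator $K$ in the case $k(x,x)=1$}\label{unit}

Throughout this section $k\in\mathcal K^\omega$ and $k(x,x)=1$. Multiplying $\omega$ by a constant, we assume that $k_1$ satisfies \eqref{mod} with $C=1$ and that $\omega(1)\ge1$. In particular $L(r)\ge1$. We put
\[
R:=K-J,\qquad Ph:=(h,\one)\one,\qquad M:=K-P .
\]
Since $(J'h)(x)=\int_x^1h(t)\,dt$, we have $J+J'=P$ and $M=R-J'$. The operator $K$ is quasinilpotent on $L_1[0,1]$, so $(I-\lambda K)^{-1}$ is an entire function of $\lambda$.

The reflected kernel $k^\#(x,t):=k(1-t,1-x)$ satisfies the same assumptions as $k$. If $(Uh)(x):=h(1-x)$, the corresponding operators are
\begin{equation}\label{reflect}
K^\#=UK'U,\qquad M^\#=UM'U .
\end{equation}
Everything proved below for $K$ therefore applies to $K^\#$ as well. We abbreviate $L(r)$ to $L$.

\subsection{Estimates of the resolvent}

The regularity of the kernel enters only through the next lemma.

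\begin{lemma}\label{approx}
Let $B:=\sup|k-k_1|$. For $r\ge1$, $h\in L_1[0,1]$ and $x\in[0,1]$,
\begin{equation}\label{R}
|(Rh)(x)|\le L\int_0^x\Bigl(|Jh|+\frac{|h|}r\Bigr)dt+B\int_0^{(x-\delta)_+}|h|\,dt .
\end{equation}
\end{lemma}

\begin{proof}
The last term bounds the contribution of $k-k_1$. Fix $x$, and put $q(t):=k_1(x,t)-1$ for $t\le x$ and $q(t):=0$ for $t>x$. Since $q(x)=0$, we have $|q(t)-q(t')|\le\omega(|t-t'|)$ for all $t,t'\ge0$. The average $q_r(t):=r\int_t^{t+1/r}q(s)\,ds$ satisfies
\[
|q-q_r|\le L/r,\qquad|q_r'|\le L,\qquad q_r(x)=0 .
\]
Integration by parts gives
\[
\int_0^xqh\,dt=\int_0^x(q-q_r)h\,dt-\int_0^xq_r'\,Jh\,dt,
\]
and \eqref{R} follows.
\end{proof}

For $\lambda\in\mathbb C$ put
\[
(V_\lambda h)(x):=\int_0^xe^{\lambda(x-t)}h(t)\,dt,\qquad
(\widetilde V_\lambda h)(x):=\int_x^1e^{\lambda(x-t)}h(t)\,dt .
\]
Solving first order differential equations, one obtains
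\begin{equation}\label{free}
\begin{aligned}
(I-\lambda J)^{-1}&=I+\lambda V_\lambda,& J(I-\lambda J)^{-1}&=V_\lambda,\\
(I+\lambda J')^{-1}&=I-\lambda\widetilde V_\lambda,& J'(I+\lambda J')^{-1}&=\widetilde V_\lambda .
\end{aligned}
\end{equation}

\begin{lemma}\label{resolvent}
Let $r$ be sufficiently large, let $\tau>0$ satisfy $12rL\le\tau^2\le r^2$, and let $|\lambda|\le r$.
\begin{itemize}
\item[(i)] If $\sigma=(\re\lambda)_++\tau$, then $\|(I-\lambda K)^{-1}\|_\sigma\le r$.
\item[(ii)] If $\tau\le\sigma\le\re\lambda-\tau$, then $I-\lambda M$ is invertible in $L_1[0,1]$ and $\|(I-\lambda M)^{-1}\|_\sigma\le r$.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases $\sigma\ge\tau\ge\sqrt r$, so $Be^{-\sigma\delta}\le L/r$ for large $r$. Multiply \eqref{R} by $e^{-\sigma x}$ and integrate. By Fubini's theorem,
\begin{equation}\label{Rsigma}
\|Rh\|_\sigma\le\frac L\tau\Bigl(\|Jh\|_\sigma+\frac2r\|h\|_\sigma\Bigr).
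\end{equation}
Put $S:=(I-\lambda J)^{-1}$ in case (i) and $S:=(I+\lambda J')^{-1}$ in case (ii). We claim that
\begin{equation}\label{S}
\|S\|_\sigma\le2r/\tau,\qquad\|JS\|_\sigma\le2/\tau .
\end{equation}
In case (i), $\|V_\lambda\|_\sigma\le(\sigma-\re\lambda)^{-1}\le1/\tau$, and \eqref{S} follows from \eqref{free}. In case (ii), $\|\widetilde V_\lambda\|_\sigma\le(\re\lambda-\sigma)^{-1}\le1/\tau$, which gives the first inequality. Moreover,
\[
JSh=(\widetilde V_\lambda h)(0)\,\one-\widetilde V_\lambda h,\qquad
|(\widetilde V_\lambda h)(0)|\le\|h\|_\sigma,\qquad\|\one\|_\sigma\le1/\tau,
\]
which gives the second.

By \eqref{Rsigma} and \eqref{S}, $\|\lambda RS\|_\sigma\le6rL/\tau^2\le1/2$. The operator to be inverted equals $(I-\lambda RS)S^{-1}$ in both cases. Hence its inverse exists and has norm at most $4r/\tau\le r$.
\end{proof}

In the rest of this section $f,g\in L_1[0,1]$ are fixed, with $\|f\|\le1$ and $\|g\|\le1$. We introduce the entire functions
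\[
w_\lambda:=(I-\lambda K)^{-1}f,\qquad u_\lambda:=(I-\lambda K)^{-1}\one,
\]
\begin{equation}\label{H}
H(\lambda):=(w_\lambda-f,g)=\sum_{n\ge1}\lambda^n(K^nf,g).
\end{equation}
The pairings make sense because $K$ maps $L_1[0,1]$ into $L_\infty[0,1]$.

\begin{corollary}\label{upper}
For every $\varepsilon>0$ one has $|H(\lambda)|\le C_\varepsilon\exp((\re\lambda)_++\varepsilon|\lambda|)$.
\end{corollary}

\begin{proof}
We may assume that $\varepsilon\le1$. For large $|\lambda|$, Lemma \ref{resolvent}(i) applies with $r=|\lambda|$ and $\tau=\varepsilon r/2$, since $L/r\to0$. It remains to note that $|H(\lambda)|=|\lambda(Kw_\lambda,g)|\le|\lambda|\sup|k|\,\|w_\lambda\|$.
\end{proof}

\subsection{A rank-one perturbation}

From now on $r$ is admissible and
\[
\tau:=r^{3/5},\qquad\rho:=r/(\ln r)^3 .
\]
For large $r$ we then have $12rL\le\tau^2$ and $\rho\le r/(2L)$. Let
\[
G_r:=\{\lambda:\ |\lambda|\le r,\ \re\lambda\ge2\tau\}.
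\]
By Lemma \ref{resolvent}(ii), the following functions are holomorphic near $G_r$:
\[
z_\lambda:=(I-\lambda M)^{-1}f,\qquad\Phi(\lambda):=(z_\lambda,\one),\qquad
\Psi(\lambda):=((I-\lambda M^\#)^{-1}Ug,\one).
\]
Thus $\Psi$ is related to the pair $(K^\#,Ug)$ as $\Phi$ is related to $(K,f)$.

\begin{lemma}\label{rankone}
For large admissible $r$ and all $\lambda\in G_r$,
\begin{gather}
w_\lambda=z_\lambda+\lambda\Phi(\lambda)u_\lambda,\qquad\|z_\lambda\|\le re^{\tau},\qquad
|\Phi(\lambda)|,\ |\Psi(\lambda)|\le e^{2\tau},\label{dec}\\
|\lambda\Phi(\lambda)\Psi(\lambda)|\le e^{2\tau-\re\lambda}\bigl(|H(\lambda)|+e^{2\tau}\bigr).\label{prod}
\end{gather}
\end{lemma}

\begin{proof}
Since $K=M+P$, we have $(I-\lambda K)z_\lambda=f-\lambda\Phi(\lambda)\one$. This is the identity in \eqref{dec}. The inequalities in \eqref{dec} follow from Lemma \ref{resolvent}(ii) with $\sigma=\tau$.

Put $y_\lambda:=(I-\lambda M)^{-1}\one$ and $\Delta(\lambda):=1-\lambda(y_\lambda,\one)$. In the same way,
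\begin{equation}\label{y}
(I-\lambda K)y_\lambda=\Delta(\lambda)\one,\qquad\text{that is,}\qquad y_\lambda=\Delta(\lambda)u_\lambda .
\end{equation}
Let us estimate $\Delta$. The function $\epsilon_\lambda(x):=e^{\lambda(x-1)}$ satisfies $(I+\lambda J')\epsilon_\lambda=\one$. Therefore
\[
y_\lambda=\epsilon_\lambda+(I-\lambda M)^{-1}\lambda R\epsilon_\lambda .
\]
Take $\sigma=\re\lambda-\tau$. Then $\|\epsilon_\lambda\|_\sigma\le e^{-\sigma}$ and $\|\one\|_\sigma\ge1/(2r)$. Since $k$ is bounded and $\sigma\ge\tau$, we also have $\|R\|_\sigma\le1$ and $\|I-\lambda K\|_\sigma\le r$ for large $r$. Lemma \ref{resolvent}(ii) now gives $\|y_\lambda\|_\sigma\le2r^2e^{-\sigma}$, and \eqref{y} gives
\begin{equation}\label{Delta}
|\Delta(\lambda)|\le4r^4e^{-\sigma}\le e^{2\tau-\re\lambda}.
\end{equation}

By \eqref{reflect}, $\Psi(\lambda)=(\one,\tilde z)$, where $\tilde z:=(I-\lambda M')^{-1}g$. The function $y_\lambda=\one+\lambda My_\lambda$ is bounded, so Fubini's theorem yields
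\[
\Psi(\lambda)=((I-\lambda M)y_\lambda,\tilde z)=(y_\lambda,g)=\Delta(\lambda)(u_\lambda,g).
\]
Together with \eqref{dec} this shows that
\[
\lambda\Phi(\lambda)\Psi(\lambda)=\Delta(\lambda)(w_\lambda-z_\lambda,g)
=\Delta(\lambda)\bigl(H(\lambda)-\lambda(Mz_\lambda,g)\bigr).
\]
Here $|\lambda(Mz_\lambda,g)|\le r^2e^\tau(1+\sup|k|)\le e^{2\tau}$. Now \eqref{prod} follows from \eqref{Delta}.
\end{proof}

\begin{proposition}\label{slow}
Suppose that the exponential type of $H$ is less than $1$. Then there is $c>0$, $c\le\min\{\delta,1/2\}$, such that for every large admissible $r$ the inequality
\begin{equation}\label{D}
\max_{|\lambda|\le\rho}\int_0^c|w_\lambda(x)|\,dx\le e^{5\tau}
\end{equation}
holds either for the pair $(K,f)$ or for the pair $(K^\#,Ug)$.
\end{proposition}

\begin{proof}
Choose $d\in(0,1/32)$ and $C$ such that $|H(\lambda)|\le Ce^{(1-32d)|\lambda|}$. Let $c$ and $\kappa$ be given by Lemma \ref{dich}. Decreasing $c$, we may assume that $c\le\min\{\delta,1/2\}$.

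For large $r$, the substitution $\lambda=2\tau+r\zeta$ maps $\Pi$ into $G_r$. By \eqref{dec}, the subharmonic functions
\[
v_1(\zeta):=r^{-1}\bigl(\ln|\Phi(\lambda)|-2\tau\bigr),\qquad
v_2(\zeta):=r^{-1}\bigl(\ln|\Psi(\lambda)|-2\tau\bigr)
\]
are nonpositive on $\Pi$. On the circle $|\zeta-1/4|=2d$ we have $|\lambda|\ge3r/16$ and
\[
(1-32d)|\lambda|-\re\lambda\le r\bigl((1-32d)(\tfrac14+2d)-(\tfrac14-2d)\bigr)\le-4dr .
\]
There \eqref{prod} gives $|\lambda\Phi\Psi|\le(C+1)e^{4\tau-4dr}$. Hence $v_1+v_2\le-4d$ on this circle for large $r$, and Lemma \ref{dich} applies.

Suppose that its conclusion holds for $v_1$. For large $r$ we have $\rho+2\tau\le\kappa r$, and so
\[
|\Phi(\lambda)|\le e^{2\tau-c(\re\lambda-2\tau)}\le e^{3\tau-c\re\lambda}
\qquad(|\lambda|\le\rho,\ \re\lambda\ge2\tau).
\]
For these $\lambda$, Lemma \ref{resolvent}(i) gives $\int_0^c|u_\lambda|\,dx\le re^{c\re\lambda+\tau}$. By \eqref{dec},
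\[
\int_0^c|w_\lambda|\,dx\le re^\tau+r^2e^{4\tau}\le e^{5\tau}.
\]
If $|\lambda|\le\rho$ and $\re\lambda<2\tau$, Lemma \ref{resolvent}(i) gives $\|w_\lambda\|\le re^{3\tau}\le e^{5\tau}$ directly. Thus \eqref{D} holds for $(K,f)$. If the conclusion of Lemma \ref{dich} holds for $v_2$, the same argument applies to $(K^\#,Ug)$.
\end{proof}

\subsection{Propagation of smallness}

Put $W_\lambda:=Jw_\lambda$. For $r\ge1$ and $x\in[0,1]$, let $\mathcal P(r,x)$ denote the statement
\[
\int_0^x|W_\lambda(t)|\,dt\le\frac1r\qquad\text{for all }|\lambda|\le r .
\]
The statement $\mathcal P(r,0)$ is always true, and $\mathcal P(r,x)$ implies $\mathcal P(r',x)$ for $r'\le r$.

\begin{proposition}\label{step}
Let $0<c\le\min\{\delta,1\}$, and let $r$ be a large admissible radius for which \eqref{D} holds for $(K,f)$. If $0\le x_0\le c$ and $\mathcal P(r,x_0)$ holds, then $\mathcal P(r^{1/16},x_1)$ holds with
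\[
x_1:=\min\Bigl\{c,\ x_0+\frac{\ln r}{200L}\Bigr\}.
\]
\end{proposition}

\begin{proof}
We consider all functions on $[0,c]$ only. There the last term of \eqref{R} vanishes.

\emph{Step 1. An estimate in a sector.} Let $0<|\lambda|\le\rho$ and $\re\lambda\le-|\lambda|/2$. Write $w=w_\lambda$, $W=W_\lambda$ and $\varphi:=|W|+|w|/r$. By Lemma \ref{approx} and \eqref{free},
\begin{equation}\label{system}
|Rw|\le L\,J\varphi,\qquad w=f+\lambda W+\lambda Rw,\qquad W=V_\lambda(f+\lambda Rw).
\end{equation}
Recall that $|\lambda|L/r\le1/2$. The first two relations give
\[
\int_0^{x_0}\varphi\,dt\le\frac1r+2\int_0^{x_0}|W|\,dt+\frac12\int_0^{x_0}\varphi\,dt .
\]
By $\mathcal P(r,x_0)$ it follows that
\begin{equation}\label{past}
\int_0^{x_0}\varphi\,dt\le6/r .
\end{equation}

Introduce the weight $m(x):=\exp(-10L(x-x_0)_+)$ and the norm $\|h\|_*:=\int_0^c|h|m\,dx$. Since $m$ is nonincreasing, $\|V_\lambda h\|_*\le2\|h\|_*/|\lambda|$. The last two relations in \eqref{system} yield
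\[
\|W\|_*\le\frac2{|\lambda|}+2\|Rw\|_*,\qquad
\frac{\|w\|_*}r\le\frac1{|\lambda|}+\|W\|_*+\|Rw\|_* .
\]
Consequently $\|\varphi\|_*\le5/|\lambda|+5\|Rw\|_*$. The integral $\int_t^cm\,dx$ is at most $1$ for $t\le x_0$ and at most $m(t)/(10L)$ for $t\ge x_0$. Therefore, by \eqref{system} and \eqref{past},
\[
\|Rw\|_*\le L\int_0^c\varphi(t)\int_t^cm(x)\,dx\,dt\le\frac{6L}r+\frac{\|\varphi\|_*}{10}.
\]
Hence $\|\varphi\|_*\le10/|\lambda|+60L/r\le40/|\lambda|$. As $m\ge r^{-1/20}$ on $[0,x_1]$, we obtain
\begin{equation}\label{sector}
|\lambda|\int_0^{x_1}|W_\lambda|\,dt\le40\,r^{1/20}
\qquad(|\lambda|\le\rho,\ \re\lambda\le-|\lambda|/2).
\end{equation}

\emph{Step 2. Passage to a full disc.} Let $s:=r^{1/8}$. On the sector $\Sigma:=\{|\lambda|\le\rho,\ |\arg\lambda|\le2\pi/3\}$ consider the $L_1[0,x_1]$-valued function
\[
F(\lambda):=\lambda W_\lambda\exp\bigl(-(\lambda/s)^{7/10}\bigr).
\]
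It is continuous on $\Sigma$ and holomorphic in the interior. On $\Sigma$ we have
\[
\re(\lambda/s)^{7/10}\ge\cos(7\pi/15)\,(|\lambda|/s)^{7/10}\ge0 .
\]
By \eqref{sector}, the norm of $F$ is at most $40r^{1/20}$ on the two bounding radii. By \eqref{D}, on the arc $|\lambda|=\rho$ it is at most
\[
r\exp\bigl(5r^{3/5}-\cos(7\pi/15)\,r^{49/80}(\ln r)^{-21/10}\bigr).
\]
This is less than $1$ for large $r$, because $49/80>3/5$. By the maximum principle, the norm of $F$ is at most $40r^{1/20}$ throughout $\Sigma$.

Combining this with \eqref{sector}, we find that on the whole circle $|\lambda|=s$
\[
\int_0^{x_1}|W_\lambda|\,dt\le40e\,r^{1/20-1/8}\le r^{-1/16},
\]
provided that $r$ is large. The same bound holds in the disc $|\lambda|\le s$, again by the maximum principle. This proves $\mathcal P(r^{1/16},x_1)$.
\end{proof}

\section{The operator $K$ under the Osgood condition}\label{main}

\subsection{The growth of matrix elements}

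\begin{theorem}\label{growth}
Let $\omega$ satisfy \eqref{osgood}, let $k\in\mathcal K^\omega$, and let $f,g\in L_1[0,1]$. Put
\[
\ell:=\int_{a(f)}^{b(g)}k(s,s)\,ds\quad\text{if }a(f)<b(g),\qquad\ell:=0\quad\text{otherwise}.
\]
Then
\begin{equation}\label{type}
\limsup_{n\to\infty}\bigl(n!\,|(K^nf,g)|\bigr)^{1/n}=\ell .
\end{equation}
Moreover, for every $\varepsilon>0$ the function $H(\lambda)=\sum_{n\ge1}\lambda^n(K^nf,g)$ satisfies
\begin{equation}\label{indicator}
|H(\lambda)|\le C_\varepsilon\exp\bigl(\ell(\re\lambda)_++\varepsilon|\lambda|\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Write $a=a(f)$ and $b=b(g)$. If $a\ge b$, then $(K^nf,g)=0$ for all $n\ge1$, and there is nothing to prove. Let $a<b$.

\emph{Step 1. Normalization.} The numbers $(K^nf,g)$ depend only on the restrictions of $f$ and $g$ to $[a,b]$. Let $\psi:[0,1]\to[a,b]$ be the inverse of the map $x\mapsto\ell^{-1}\int_a^xk(s,s)\,ds$. It is a $C^1$ diffeomorphism. Put
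\[
\tilde k(x,t):=\frac{k(\psi(x),\psi(t))}{k(\psi(t),\psi(t))},\qquad
\tilde f:=f\circ\psi,\qquad\tilde g:=(g\circ\psi)\,\psi' .
\]
A change of variables gives $(K^nf,g)=\ell^n(\widetilde K^n\tilde f,\tilde g)$. Since $\omega(Cs)\le C\omega(s)$ for $C\ge1$, we have $\tilde k\in\mathcal K^\omega$. We may therefore assume that
\[
k(x,x)=1,\qquad a(f)=0,\qquad b(g)=1,\qquad\ell=1,\qquad\|f\|=\|g\|=1 .
\]
This is the setting of Section \ref{unit}. Corollary \ref{upper} gives \eqref{indicator} and shows that the type of $H$ is at most $1$.

\emph{Step 2. The type equals $1$.} Suppose that it is less than $1$. Let $c$ be given by Proposition \ref{slow}, and let $r_j=\exp(16^j)$. For every large admissible $r_j$, inequality \eqref{D} holds for one of the pairs $(K,f)$ and $(K^\#,Ug)$. By Lemma \ref{scales}, for at least one of the two pairs there is a set $\mathcal J$ of indices such that $r_j$ is admissible and satisfies \eqref{D} for all $j\in\mathcal J$, and
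\[
\sum_{j\in\mathcal J}\frac{\ln r_j}{L(r_j)}=\infty .
\]
Since $a(f)=a(Ug)=0$, the two cases are symmetric. We assume that the pair is $(K,f)$.

Fix a large integer $i$, and choose $n>i$ so that
\[
\sum_{j\in\mathcal J,\ i<j\le n}\frac{\ln r_j}{200L(r_j)}\ge c .
\]
We start from the true statement $\mathcal P(r_n,0)$ and pass from $r_j$ to $r_{j-1}=r_j^{1/16}$ for $j=n,n-1,\dots,i+1$. If $j\notin\mathcal J$, we keep the value of $x$ unchanged. If $j\in\mathcal J$, Proposition \ref{step} allows us to increase $x$ by $\ln r_j/(200L(r_j))$, or up to $c$ if that is reached first. At the end we obtain $\mathcal P(r_i,c)$. For $\lambda=0$ it reads
\[
\int_0^c|(Jf)(t)|\,dt\le1/r_i .
\]
Letting $i\to\infty$, we conclude that $Jf=0$ on $[0,c]$. Hence $f=0$ a.e. on $[0,c]$, which contradicts $a(f)=0$.
\end{proof}

\subsection{Invariant subspaces and cyclic vectors}

\begin{theorem}\label{lattice}
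Let $\omega$ satisfy \eqref{osgood}, let $k\in\mathcal K^\omega$, and let $K$ act on $L_p[0,1]$. Then:
\begin{itemize}
\item[(i)] $\Lat K=\{E_a:\ 0\le a\le1\}$, so that $K$ is unicellular;
\item[(ii)] a vector $f$ is cyclic for $K$ if and only if $0\in\supp f$;
\item[(iii)] $K$ is injective and has dense range.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $E\in\Lat K$ and $a:=\inf\{a(f):f\in E\}$. Then $E\subset E_a$. Let $g\in L_{p'}[0,1]$, $1/p+1/p'=1$, annihilate $E$. For $f\in E$ all the numbers $(K^nf,g)$ vanish, so $b(g)\le a(f)$ by Theorem \ref{growth}. Thus $b(g)\le a$, which means that $g$ annihilates $E_a$. By the Hahn--Banach theorem, $E=E_a$.

(ii) By (i), the invariant subspace generated by $f$ is $E_{a(f)}$.

(iii) If $Kf=0$, then \eqref{type} with $g=\one$ gives $a(f)=1$, that is, $f=0$. If $g$ annihilates $\ran K$, then \eqref{type} with $f=\one$ gives $g=0$.
\end{proof}

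\subsection{Direct sums}

\begin{theorem}\label{sums}
For $j=1,\dots,N$ let $k_j\in\mathcal K^{\omega_j}$, where each $\omega_j$ satisfies \eqref{osgood}, and let $K_j$ be the operator \eqref{K} with kernel $k_j$. Let $m$ be a positive integer, and let $\mu_1,\dots,\mu_N$ be nonzero numbers with distinct arguments modulo $2\pi$. Then the operator $A=\bigoplus_{j=1}^N\mu_jK_j^m$ on $\bigoplus_{j=1}^NL_p[0,1]$ has the lattice
\[
\Lat A=\Bigl\{\bigoplus_{j=1}^NE_{a_j}:\ a_1,\dots,a_N\in[0,1]\Bigr\}.
\]
In particular, a vector $(f_1,\dots,f_N)$ is cyclic for $A$ if and only if $0\in\supp f_j$ for every $j$.
\end{theorem}

\begin{proof}
Let $E\in\Lat A$, let $(f_1,\dots,f_N)\in E$, and let $(g_1,\dots,g_N)$ annihilate $E$. Put $H_j(\lambda):=\sum_{n\ge1}\lambda^n(K_j^nf_j,g_j)$. Summing over all $m$-th roots $\nu$ of $\mu_j$, we get
\[
\sum_{j=1}^N\ \sum_{\nu^m=\mu_j}H_j(\nu\lambda)
=m\sum_{n\ge1}\lambda^{mn}\sum_{j=1}^N\mu_j^n(K_j^{mn}f_j,g_j)=0 .
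\]
The $mN$ numbers $\nu$ have distinct arguments. By \eqref{indicator} and Lemma \ref{borel}, every $H_j$ has type zero. Hence $b(g_j)\le a(f_j)$ by \eqref{type}.

Let $a_j$ be the infimum of $a(f_j)$ over all vectors of $E$. Then $E\subset\bigoplus_jE_{a_j}$, and we have just shown that every functional annihilating $E$ annihilates $\bigoplus_jE_{a_j}$. So these subspaces coincide. Conversely, every subspace $\bigoplus_jE_{a_j}$ is invariant under $A$.
\end{proof}

\section{Sharpness of the Osgood condition}\label{sharp}

\begin{theorem}\label{example}
Let $\int_0^1ds/\omega(s)<\infty$ and $\varepsilon>0$. There is a real kernel $k\in C^\omega(\Omega)$ with $k(x,x)=1$ and $|k-1|\le\varepsilon$ such that each of the equations $Kf=0$ and $K'g=0$ has infinitely many linearly independent Lipschitz solutions. On every $L_p[0,1]$ the operator $K$ is not unicellular and has infinite spectral multiplicity.
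\end{theorem}

\begin{proof}
\emph{Step 1. One solution.} Put $h_j:=2^{-j}$ and $d_j:=h_j\lceil1/\omega(h_j)\rceil$. Then
\begin{equation}\label{dj}
\frac1{d_j}\le\frac{\omega(h_j)}{h_j},\qquad
\sum_{j\ge1}d_j\le1+2\int_0^1\frac{ds}{\omega(s)}<\infty .
\end{equation}
Fix an interval $[\alpha,\beta]\subset[0,1]$ with $\alpha<\beta$. Choose $j_0\ge1$ such that $\sum_{j\ge j_0}d_j\le\beta-\alpha$ and $3\omega(h_{j_0})\le\varepsilon$. For $j\ge j_0$ put
\[
x_j:=\alpha+\sum_{i>j}d_i,\qquad I_j:=[x_j,x_j+d_j].
\]
The intervals $I_j$ lie in $[\alpha,\beta]$, and $I_{j+1}$ is adjacent to $I_j$ on the left. Define
\[
\varphi_j(x):=\sin\frac{2\pi(x-x_j)}{h_j},\qquad
\psi_j(x):=\frac{h_j}{2\pi}\Bigl(1-\cos\frac{2\pi(x-x_j)}{h_j}\Bigr)\qquad(x\in I_j),
\]
and let both functions vanish outside $I_j$. Since $d_j/h_j$ is an integer, they are Lipschitz on $\mathbb R$. Moreover, $J\varphi_j=\psi_j$ and $(\varphi_j,\varphi_j)=d_j/2$. Now put
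\[
f:=\sum_{j\ge j_0}h_j\varphi_j,\qquad
q_j(x,t):=-\frac4{d_{j+1}}\,\psi_j(x)\varphi_{j+1}(t).
\]
The function $f$ is nonzero and Lipschitz. The function $q_j$ vanishes outside the interior of the rectangle $I_j\times I_{j+1}\subset\Omega$, and in particular on the diagonal. We have
\[
\int_0^xq_j(x,t)f(t)\,dt=-2h_{j+1}\psi_j(x)=-h_j\psi_j(x),\qquad Jf=\sum_{j\ge j_0}h_j\psi_j .
\]
Hence the operator with kernel $1+\sum_jq_j$ annihilates $f$.

By \eqref{dj},
\[
|q_j|\le3\omega(h_{j+1})\le\varepsilon,\qquad
|\partial_xq_j|,\ |\partial_tq_j|\le\frac{16\,\omega(h_{j+1})}{h_{j+1}}\quad\text{a.e.}
\]
Let $s=|x-x'|+|t-t'|$. We use the first bound if $s\ge h_{j+1}$. If $s<h_{j+1}$, we use the second bound and the fact that $\omega(s)/s$ is nonincreasing. In both cases
\begin{equation}\label{qj}
|q_j(x,t)-q_j(x',t')|\le16\,\omega(s).
\end{equation}

\emph{Step 2. Infinitely many solutions.} Carry out Step 1 on infinitely many disjoint intervals $[\alpha_n,\beta_n]\subset[0,1/2]$. Denote the resulting functions $f$ by $f_n$. Let $q$ be the sum of all the resulting functions $q_j$, and put
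\[
k(x,t):=1+q(x,t)+q(1-t,1-x).
\]
At each point at most one summand of $k-1$ is nonzero. Therefore $|k-1|\le\varepsilon$, and by \eqref{qj} the kernel $k$ satisfies \eqref{mod} with $C=32$. Clearly $k(x,x)=1$.

A summand that does not come from $[\alpha_n,\beta_n]$ annihilates $f_n$, because its support in $t$ does not overlap that of $f_n$. Thus $Kf_n=0$ for all $n$. Since $k^\#=k$, formula \eqref{reflect} gives $K'Uf_n=0$ as well.

The lines spanned by $f_1$ and $f_2$ are incomparable invariant subspaces, so $K$ is not unicellular. The closure of $\ran K$ has infinite codimension, and the orbit of a subspace $F$ lies in $F+\ran K$. Hence no finite-dimensional subspace is cyclic for $K$.
\end{proof}

Theorems \ref{lattice} and \ref{example} together solve the problem stated in the Introduction.

\begin{theorem}\label{criterion}
Let $\omega$ be a modulus of continuity and let $1\le p<\infty$. Consider all operators \eqref{K} on $L_p[0,1]$ with $k\in C^\omega(\Omega)$ and $k(x,x)>0$ on $[0,1]$. The following statements are equivalent:
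\begin{itemize}
\item[(i)] $\int_0^1ds/\omega(s)=\infty$;
\item[(ii)] each of these operators has the lattice $\{E_a:\ 0\le a\le1\}$;
\item[(iii)] each of them is unicellular;
\item[(iv)] each of them has a cyclic vector;
\item[(v)] each of them has finite spectral multiplicity.
\end{itemize}
The same equivalences hold for the larger class of kernels $\mathcal K^\omega$.
\end{theorem}

\begin{proof}
Theorem \ref{lattice} shows that (i) implies (ii). Statement (ii) implies (iii) and (iv), and (iv) implies (v). If (i) fails, then (iii) and (v) fail by Theorem \ref{example}.
\end{proof}

\end{document}
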